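\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{On a direct proof of the Wang--Zhang interior regularity criterion and the number of singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Zhang that a suitable weak solution of the 3-D Navier-Stokes equations is regular where its horizontal velocity is small in terms of a local bound $M$ on the solution. The proof sums the Caffarelli-Kohn-Nirenberg criterion over finitely many scales and applies Ladyzhenskaya's inequality to the vertical average of the velocity. It uses no compactness, limit equation or Stokes regularity, and it gives the threshold $\exp(-c(1+M)^2)$. The same summation shows that a Leray-Hopf solution of norm $M$ in $L^{q,\infty}_tL^p_x$, $\frac3p+\frac2q=1$, $3<p<\infty$, has at most $c_pM^p$ singular points at each time.
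\end{abstract}

\section{Introduction}

This paper concerns the local regularity of a velocity field $u=(u_h,u_3)$, $u_h=(u_1,u_2)$, which together with a pressure $\pi$ solves the Navier-Stokes equations in three dimensions:
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t u-\Delta u+u\cdot \nabla u+\nabla \pi=0,\\
\dv u=0.
\end{array}\right.
\end{equation}

Global weak solutions go back to Leray \cite{Leray}. For suitable weak solutions, the theory of Caffarelli-Kohn-Nirenberg \cite{CKN} (see also \cite{Lin,LS}) gives regularity at the origin once $\int_{Q_1}|u|^3+|\pi|^{3/2}$ is small. Wang-Zhang \cite[Theorem 3.1]{WZ} found that only $u_h$ has to be small: the origin is regular if
\begin{equation}\label{WZ}
\int_{Q_1}|u|^3+|\pi|^{3/2}\,dxdt\le M,\qquad \int_{Q_1}|u_h|^3\,dxdt\le\eps(M).
\end{equation}
Their proof takes a sequence of counterexamples and extracts a limit by the Aubin-Lions lemma. The limit solves the Stokes system and so is bounded, and this bound is then carried back to the sequence. Seregin \cite{Se3} had used such an argument to treat smallness of $\partial_3u$. The later one-component criteria of Wang-Wu \cite{WW} and Kukavica-Rusin-Ziane \cite{KRZ}, and the unconditional theorem of Yu \cite{Yu}, follow the same plan with a harder limit system. Wang-Zhang-Zhang \cite{WZZ} argue directly, by anisotropic decompositions of the pressure, but they need $u_h$ to be small at all small scales.

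In the first part of the paper we prove the criterion (\ref{WZ}) by comparing two growth rates. For a geometric sequence of radii $r_k$, consider
\[
S_n(u)=\sum_{k=1}^n r_k^{-2}\int_{Q_{r_k}}|u|^3\,dxdt .
\]
At a singular point, $S_n(u)$ grows at least like $n$. For any field $w$ of finite energy which does not depend on $x_3$, Ladyzhenskaya's inequality \cite{La} shows that $S_n(w)$ grows at most like $n^{1/4}$. If $u_h$ is small, then $\dv u=0$ makes $u$ close to its vertical average, which is such a field. Hence the point is regular.

The average is not required to solve any equation. This is why we need no bound on $\partial_tu$, no passage to a limit and no linear regularity theory, and why $\eps(M)$ is explicit. The two scale invariant variants \cite[Theorems 3.2 and 3.3]{WZ} then follow from an a priori bound and a rescaling, with no second blow-up argument.

The observation that $u_h=0$ forces $\partial_3u=0$ is taken from \cite{WZ}. Averages in some of the variables appear in \cite{WW,WZZ}, and \cite{WW} combines them with a Ladyzhenskaya type inequality. Summing over scales is a form of the pigeonhole principle, which Lei-Ren \cite{LR} used to make partial regularity quantitative. We have not seen (\ref{WZ}) proved in this way before.

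The second part treats the other result in the title of \cite{WZ}: a Leray-Hopf solution in $L^{q,\infty}_tL^p_x$, $\frac3p+\frac2q=1$, $3<p<\infty$, has finitely many singular points at each time \cite[Theorem 5.3]{WZ}. The original proof first establishes two further $\eps$-regularity criteria. We need neither of them, since it is enough to add the lower bounds for $S_n$ over the singular points. The applications in \cite[Section 4]{WZ} are not revisited here.

Section 2 fixes the notation and lists the classical facts that we use. Section 3 contains the regularity criteria, and Section 4 counts the singular points. The appendix proves the usual pressure estimate, and the a priori bound needed for the two variants.

\section{Definitions and notations}

\begin{Definition}
Let $\Omega\subset\R^3$ be open and let $I$ be a bounded interval. A distributional solution $(u,\pi)$ of (\ref{NS}) in $\Omega\times I$ is a suitable weak solution if $u\in L^\infty(I;L^2(\Omega))\cap L^2(I;H^1(\Omega))$, $\pi\in L^{3/2}(\Omega\times I)$, and
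\begin{align*}
&\int_\Omega|u(t)|^2\phi(t)\,dx+2\int_{\inf I}^t\int_\Omega|\nabla u|^2\phi\,dxds\\
&\qquad\le\int_{\inf I}^t\int_\Omega|u|^2(\partial_s\phi+\Delta\phi)+(|u|^2+2\pi)\,u\cdot\nabla\phi\,dxds
\end{align*}
for a.e. $t\in I$, whenever $0\le\phi\in C_c^\infty(\R^3\times\R)$ is zero near the parabolic boundary of $\Omega\times I$.
\end{Definition}

A Leray-Hopf weak solution in $\R^3\times I$ is a weak solution in the class $L^\infty(I;L^2)\cap L^2(I;H^1)$ which obeys the global energy inequality. Its associated pressure is $\pi=R_iR_j(u_iu_j)$, where $R_i$ are the Riesz transforms.

For $z_0=(x_0,t_0)$ put $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$. The point $z_0$ is regular if $u\in L^\infty(Q_r(z_0))$ for some $r>0$, and singular otherwise. The center is omitted when it is the origin, and $(f)_{B_r}$ is the spatial mean of $f(\cdot,t)$ over $B_r$. As in \cite{WZ}, let
\begin{align*}
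A(u,r)&=\esssup_{-r^2<t<0}\,r^{-1}\int_{B_r}|u|^2dx,& E(u,r)&=r^{-1}\int_{Q_r}|\nabla u|^2dxdt,\\
C(u,r)&=r^{-2}\int_{Q_r}|u|^3dxdt,& D(\pi,r)&=r^{-2}\int_{Q_r}|\pi|^{3/2}dxdt,\\
G(f,p,q;r)&=r^{1-\frac3p-\frac2q}\|f\|_{L^q_tL^p_x(Q_r)},& H(f,p,q;r)&=r\,G(f,p,q;r).
\end{align*}
A tilde, as in $\widetilde C$ and $\widetilde G$, means that the mean over $B_r$ is first subtracted. Thus $\widetilde C\le8C$ and $\widetilde G\le2G$. For other centers we write $C(u,r,z_0)$ and $D(\pi,r,z_0)$. The scaling
\[
(u,\pi)\mapsto\big(\rho u(\rho x,\rho^2t),\ \rho^2\pi(\rho x,\rho^2t)\big)
\]
preserves suitable weak solutions. It turns $A,E,C,D$, $G(u,\cdot)$ and $H(\nabla u,\cdot)$ at radius $\rho r$ into the same quantities at radius $r$. The letter $c$ stands for absolute constants, and $c_p$, $c_{p,q}$ for constants depending only on the exponents shown.

We use two classical inequalities. The first follows from Sobolev's and H\"older's inequalities:
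\begin{equation}\label{Sob}
\|f\|_{L^b_tL^a_x(Q_1)}^2\le c\big(A(f,1)+E(f,1)\big),\qquad 1\le a\le6,\quad b\ge1,\quad \tfrac3a+\tfrac2b\ge\tfrac32 .
\end{equation}
The second is Ladyzhenskaya's inequality on a fixed disc $B'\subset\R^2$:
\begin{equation}\label{Lad}
\|f\|_{L^4(B')}^4\le c\|f\|_{L^2(B')}^2\|f\|_{H^1(B')}^2 .
\end{equation}
For a suitable weak solution in $Q_r$, a cutoff function in the local energy inequality and Young's inequality give
\begin{equation}\label{energy}
A(u,r/2)+E(u,r/2)\le c\big(1+C(u,r)+D(\pi,r)\big).
\end{equation}

The only regularity theorem that we quote is the following one, on which \cite{WZ} also relies.

\begin{Proposition}\label{CKN}\cite{CKN,Lin,LS}
There is an absolute constant $\eps_0>0$ such that every suitable weak solution in $Q_r$ with $C(u,r)+D(\pi,r)\le\eps_0$ is regular at $(0,0)$.
\end{Proposition}

\section{Interior regularity criteria for suitable weak solutions}

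The main theorem is the first of the following three. It contains the criterion (\ref{WZ}).

\begin{Theorem}\label{main}
For each $M>0$ there is $\eps_1(M)>0$ with the following property. A suitable weak solution in $Q_1$ is regular at $(0,0)$ whenever
\[
C(u,1)+D(\pi,1)\le M\quad\text{and}\quad \int_{Q_1}|u_h-(u_h)_{B_1}|\,dxdt\le\eps_1 .
\]
By H\"older's inequality, the second condition holds if $C(u_h,1)\le(\eps_1/6)^3$. One may take $\eps_1=\exp(-c(1+M)^2)$.
\end{Theorem}

\begin{Theorem}\label{velocity}
Given $M>0$ and $1<p,q\le\infty$ with $1\le\frac3p+\frac2q<2$, there is $\eps_2(p,q,M)>0$ with the following property. A suitable weak solution in $Q_1$ is regular at $(0,0)$ whenever
\[
\sup_{0<r<1}G(u,p,q;r)\le M\quad\text{and}\quad G(u_h,p,q;r^*)\le\eps_2
\]
for one radius $r^*$ in the range
\begin{equation}\label{rstar}
0<r^*<\min\big\{\tfrac12,\ (C(u,1)+D(\pi,1))^{-2}\big\}.
\end{equation}
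\end{Theorem}

\begin{Theorem}\label{gradient}
Given $M>0$ and $1<p,q\le\infty$ with $2\le\frac3p+\frac2q<3$, there is $\eps_3(p,q,M)>0$ with the following property. A suitable weak solution in $Q_1$ is regular at $(0,0)$ whenever
\[
\sup_{0<r<1}H(\nabla u,p,q;r)\le M\quad\text{and}\quad H(\nabla u_h,p,q;r^*)\le\eps_3
\]
for one radius $r^*$ in the range (\ref{rstar}).
\end{Theorem}

\begin{Remark}
The condition $q>1$ is not printed in \cite[Theorem 3.3]{WZ}. The proof there needs it, since it lowers $p$ below $3$ while keeping $\frac3p+\frac2q<3$, and the theorem is quoted with this condition in \cite{WW}. We make no claim for $q\le1$.
\end{Remark}

We start from the lower bound at a singular point.

\begin{Lemma}\label{sum}
There are absolute constants $\theta\in(0,\frac14]$ and $c_0$ such that, if a suitable weak solution in $Q_1$ is singular at $(0,0)$, then
\[
n\le c_0\Big(D(\pi,1)+\sum_{k=1}^nC(u,\theta^k)\Big)\qquad\text{for all }n\ge1 .
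\]
\end{Lemma}

\pf{Proof} Write $C_k=C(u,\theta^k)$ and $D_k=D(\pi,\theta^k)$. By the pressure estimate (\ref{pressure}), we can fix $\theta$ so that $D_{k+1}\le\frac12D_k+cC_k$. Summing this gives $\sum_{k=1}^nD_k\le2D_1+c\sum_{k=1}^nC_k$, and $D_1\le\theta^{-2}D(\pi,1)$. On the other hand, $\sum_{k=1}^n(C_k+D_k)>n\eps_0$ by Proposition \ref{CKN}. \qed

\pf{Proof of Theorem \ref{main}} Let $N=(1+M)^{1/2}$ and $\eps_1\le1$. By (\ref{energy}) and (\ref{Sob}),
\begin{equation}\label{N}
\|u\|_{L^\infty_tL^2_x(Q_{1/2})}+\|\nabla u\|_{L^2(Q_{1/2})}+\|u\|_{L^{10/3}(Q_{1/2})}\le cN .
\end{equation}
With $x_h=(x_1,x_2)$, set
\begin{gather*}
Q_r'=\{(x_h,t):|x_h|<r,\ -r^2<t<0\},\qquad Z=\{(x,t):(x_h,t)\in Q'_{1/4},\ |x_3|<\tfrac14\},\\
Pf=2\int_{-1/4}^{1/4}f\,dx_3,\qquad w=Pu .
\end{gather*}
The vertical average $P$ has norm one on every $L^p(Z)$, and $\|f-Pf\|_{L^1(Z)}\le\|\partial_3f\|_{L^1(Z)}$.

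\smallskip
\noindent{\it Step 1: $u$ is close to $w$.} Let $u^\delta=\eta_\delta*u$, where $\eta_\delta$ is a standard mollifier in $x$ supported in $B_\delta$ and $\delta\le\frac18$. On $Z$ this involves only the values of $u$ in $Q_{1/2}$. Since $\dv u=0$,
\[
\partial_3u^\delta=(\partial_3u_h^\delta,\ -\partial_1u_1^\delta-\partial_2u_2^\delta),\qquad\text{while}\qquad \nabla u_h^\delta=\nabla\eta_\delta*\big(u_h-(u_h)_{B_1}\big).
\]
Hence $\|\partial_3u^\delta\|_{L^1(Z)}\le c\eps_1/\delta$. Also $\|u-u^\delta\|_{L^1(Z)}\le\delta\|\nabla u\|_{L^1(Q_{1/2})}\le c\delta N$. With $\delta=\eps_1^{1/2}/8$ we get
\[
\|u-w\|_{L^1(Z)}\le2\|u-u^\delta\|_{L^1(Z)}+\|u^\delta-Pu^\delta\|_{L^1(Z)}\le cN\eps_1^{1/2}.
\]
By H\"older's inequality and (\ref{N}),
\begin{equation}\label{close}
\int_Z|u-w|^3\le\Big(\int_Z|u-w|\Big)^{1/7}\Big(\int_Z|u-w|^{10/3}\Big)^{6/7}\le cN^3\eps_1^{1/14}.
\end{equation}

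\noindent{\it Step 2: the sum for $w$ grows slowly.} Since $P$ commutes with $\partial_1$ and $\partial_2$, (\ref{N}) bounds $w$ by $cN$ in $L^\infty_tL^2_{x_h}\cap L^2_tH^1_{x_h}$ on $Q'_{1/4}$. Integrating (\ref{Lad}) in time gives $\|w\|_{L^4(Q'_{1/4})}\le cN$.

Let $r_k=\theta^k$ and $W=\sum_{k=1}^nr_k^{-1}{\bf 1}_{Q'_{r_k}}$. At each point this geometric sum is at most twice its largest term, so $\int W^4\le16\sum_{k=1}^nr_k^{-4}|Q'_{r_k}|\le cn$. As $w$ does not depend on $x_3$,
\begin{equation}\label{slow}
\sum_{k=1}^nC(w,r_k)\le2\int_{Q'_{1/4}}|w|^3W\,dx_hdt\le2\|w\|_{L^4}^3\|W\|_{L^4}\le cN^3n^{1/4}.
\end{equation}

\noindent{\it Step 3: comparison.} Suppose that $(0,0)$ is singular. We use $|u|^3\le4|w|^3+4|u-w|^3$ on $Q_{r_k}\subset Z$, and $D(\pi,1)\le N^3$. Then Lemma \ref{sum}, (\ref{close}) and (\ref{slow}) give
\[
n\le c_1N^3\big(n^{1/4}+\theta^{-2n}\eps_1^{1/14}\big)\qquad\text{for all }n\ge1,
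\]
with $c_1$ absolute. This is false if $n$ is the least integer greater than $(2c_1)^{4/3}(1+M)^2$ and $\eps_1\le\theta^{28n}$. \qed

\pf{Proof of Theorem \ref{velocity}} We use only the following consequences of the hypotheses:
\begin{equation}\label{osc}
\tfrac3p+\tfrac2q<2,\qquad \sup_{0<r<1}\widetilde G(u,p,q;r)\le2M,\qquad \widetilde G(u_h,p,q;r^*)\le2\eps_2 .
\end{equation}
By Lemma \ref{bound} and (\ref{rstar}), $C(u,r^*)+D(\pi,r^*)\le M'$ for some $M'=M'(p,q,M)$. Rescale $Q_{r^*}$ to $Q_1$. H\"older's inequality then gives $\|u_h-(u_h)_{B_1}\|_{L^1(Q_1)}\le c\eps_2$, so Theorem \ref{main} applies if $c\eps_2\le\eps_1(M')$. \qed

\pf{Proof of Theorem \ref{gradient}} Since $q>1$, there is $p_0\in(1,3)$ with $p_0\le p$ and $\frac3{p_0}+\frac2q<3$. Then $p_1=\frac{3p_0}{3-p_0}$ satisfies $\frac3{p_1}+\frac2q<2$. The Sobolev-Poincar\'e and H\"older inequalities give
\[
\widetilde G(f,p_1,q;r)\le c_{p,q}H(\nabla f,p,q;r).
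\]
Taking $f=u$ and $f=u_h$, we obtain (\ref{osc}) with $p_1$, $c_{p,q}M$, $c_{p,q}\eps_3$ in place of $p$, $M$, $\eps_2$. The preceding proof applies. \qed

\section{The number of singular points}

Here $L^{q,\infty}$ is the weak Lebesgue space, with $\|g\|_{L^{q,\infty}}=\sup_{\sigma>0}\sigma|\{|g|>\sigma\}|^{1/q}$. On a bounded interval it embeds in $L^s$ for $1\le s<q$.

\begin{Theorem}\label{count}
Suppose that $3<p<\infty$, $\frac3p+\frac2q=1$, and that $u$ is a Leray-Hopf weak solution in $\R^3\times(-1,0)$ with
\[
M=\|u\|_{L^{q,\infty}(-1,0;L^p(\R^3))}<\infty .
\]
Then for each $t_0\in(-1,0]$, at most $c_pM^p$ points $(x,t_0)$ are singular.
\end{Theorem}

\begin{Remark}\label{suitable}
Such a solution is suitable. Indeed, by H\"older's and Young's inequalities,
\begin{align*}
\|u\|_{L^4}^4&\le\|u\|_{L^p}^s\|u\|_{L^2}^{4-s},&&s=\tfrac{2p}{p-2}<q,&&\text{if }p\ge4,\\
\|u\|_{L^4}^4&\le\|u\|_{L^p}^s\|u\|_{L^6}^{4-s}\le\|u\|_{L^p}^{q/2}+\|u\|_{L^6}^2,&&s=\tfrac{2p}{6-p},&&\text{if }p<4 .
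\end{align*}
So $u\in L^2\cap L^4$ and $\pi\in L^{3/2}\cap L^2$ in space-time, and $\partial_tu\in L^2_tH^{-1}_x$. We may therefore test (\ref{NS}) with $u\phi\in L^2_tH^1_x$, which gives the local energy inequality, with equality.
\end{Remark}

As in \cite{Ne,Se1,WZ}, we count by adding over disjoint balls. The next lemma estimates all the balls at once. Its splitting of the cubic terms between $L^\infty_tL^2_x$ and $L^1_tL^2_x$ comes from \cite[Section 5]{WZ}.

\begin{Lemma}\label{many}
In the setting of Theorem \ref{count}, let $z_l=(x_l,t_0)$, $1\le l\le K$, and suppose that the cylinders $Q_{2r}(z_l)\subset\R^3\times(-1,0)$ are disjoint. Then
\[
\sum_{l=1}^KC(u,r,z_l)\le c_pK(m^3+m^4),\qquad\text{where }m=MK^{-1/p}.
\]
\end{Lemma}

\pf{Proof} Since $M$ is scale invariant, we may take $r=1$ and $t_0=0$. Let $I=(-4,0)$ and $\Omega=\bigcup_lB_2(x_l)$, so that $|\Omega|=cK$. If $p<4$, then $q>3$ and
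\[
\int_I\int_\Omega|u|^3\le|\Omega|^{1-3/p}\int_I\|u\|_{L^p}^3dt\le c_pKm^3 .
\]

Now let $p\ge4$. We have $\int_I\|u\|_{L^p}^2dt\le c_pM^2$ because $q>2$, and $\|\pi\|_{L^{p/2}}\le c_p\|u\|_{L^p}^2$ by the Calder\'on-Zygmund inequality. H\"older's inequality on $\Omega$ gives
\[
\int_I\int_\Omega|u|^2\le c_pKm^2,\qquad Y:=\int_I\big(\|u\|_{L^4(\Omega)}^2+\|\pi\|_{L^2(\Omega)}\big)dt\le c_pK^{1/2}m^2 .
\]
Fix a cutoff $\zeta\ge0$, supported in $B_2\times(-4,1)$ and equal to $1$ on $Q_1$. Put $\phi=\sum_l\zeta(x-x_l,t)$ and $X=\esssup_I\|\phi u\|_{L^2}<\infty$. The local energy inequality with test function $\phi^2$ yields
\[
X^2\le c\int_I\int_\Omega\Big(|u|^2+(|u|^2+|\pi|)\,|\phi u|\Big)\le c_pKm^2+cXY .
\]
Hence $X\le c_pK^{1/2}(m+m^2)$, and
\[
\sum_{l=1}^KC(u,1,z_l)\le\int_I\int_\Omega|\phi u|\,|u|^2\le XY\le c_pK(m^3+m^4).
\]
\qed

\pf{Proof of Theorem \ref{count}} Take any $K\ge1$ distinct singular points $z_l=(x_l,t_0)$, and $\rho>0$ so small that Lemma \ref{many} applies for all $r\le\rho$. Apply Lemma \ref{sum}, rescaled, in each $Q_\rho(z_l)$ and add:
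\[
nK\le c_0\sum_{l=1}^KD(\pi,\rho,z_l)+c_p\,nK(m^3+m^4).
\]
Dividing by $nK$ and letting $n\to\infty$, we get $1\le c_p(m^3+m^4)$. So $m=MK^{-1/p}$ is bounded below by a positive constant depending only on $p$. That is, $K\le c_pM^p$. \qed

\section{Appendix}

The first lemma is standard; see for instance \cite{Se2,LR}. We include the usual proof.

\begin{Lemma}\label{decay}
For a suitable weak solution in $Q_1$ and $0<r\le\rho\le1$,
\begin{align}
D(\pi,r)&\le c\,\frac r\rho\,D(\pi,\rho)+c\Big(\frac\rho r\Big)^2\widetilde C(u,\rho),\label{pressure}\\
C(u,r)&\le c\,\frac r\rho\,C(u,\rho)+c\Big(\frac\rho r\Big)^2\widetilde C(u,\rho).\label{cubic}
\end{align}
\end{Lemma}

\pf{Proof} Let $v=u-(u)_{B_\rho}$. For a.e. $t$ we have $-\Delta\pi=\partial_i\partial_j(v_iv_j)$ in $B_\rho$. So $\pi=R_iR_j(v_iv_j{\bf 1}_{B_\rho})+h$ with $h$ harmonic in $B_\rho$. As $|h|^{3/2}$ is subharmonic, its mean over $B_r$ is at most its mean over $B_\rho$. With the Calder\'on-Zygmund inequality this gives
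\[
\int_{B_r}|\pi|^{3/2}dx\le c\Big(\frac r\rho\Big)^3\int_{B_\rho}|\pi|^{3/2}dx+c\int_{B_\rho}|v|^3dx .
\]
Integration in time proves (\ref{pressure}). Likewise, (\ref{cubic}) follows from $u=(u)_{B_\rho}+v$ and $\int_{B_r}|(u)_{B_\rho}|^3\le(r/\rho)^3\int_{B_\rho}|u|^3$. \qed

The second lemma is used only for Theorems \ref{velocity} and \ref{gradient}. It is a version of \cite[Lemma 6.2]{WZ}, and the iteration is the known one; see also \cite{GKT,Se2}. Stating it for $\widetilde G$ lets one argument serve both theorems.

\begin{Lemma}\label{bound}
Let $1<p,q\le\infty$ and $\frac3p+\frac2q<2$. Suppose that a suitable weak solution in $Q_1$ has $\widetilde G(u,p,q;r)\le M$ for $0<r<1$. Then there is $L=L(p,q,M)$ such that $F(r)=C(u,r)+D(\pi,r)$ satisfies
\[
F(r)\le c\,r^{1/2}F(1)+L,\qquad 0<r\le1 .
\]
\end{Lemma}

\pf{Proof} For $\lambda$ near $\frac13$, define $a$ and $b$ by
\[
\frac13=\frac\lambda p+\frac{1-\lambda}a=\frac\lambda q+\frac{1-\lambda}b .
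\]
At $\lambda=\frac13$ we have $\frac1a=\frac12(1-\frac1p)$ and $\frac1b=\frac12(1-\frac1q)$. Since $p>\frac32$, $q>1$ and $\frac3p+\frac2q<2$, this gives $1<a<6$, $1<b<\infty$ and $\frac3a+\frac2b>\frac32$. Fix $\lambda>\frac13$ so close to $\frac13$ that these strict inequalities persist. Then $\gamma=\frac32(1-\lambda)<1$. H\"older's inequality, (\ref{Sob}) after rescaling, and (\ref{energy}) give
\[
\widetilde C(u,\tfrac r2)\le c\,\widetilde G(u,p,q;\tfrac r2)^{3\lambda}\big(A(u,\tfrac r2)+E(u,\tfrac r2)\big)^\gamma\le cM^{3\lambda}(1+F(r))^\gamma .
\]
For $0<\tau\le\frac14$, apply Lemma \ref{decay} with the radii $\tau r$ and $r/2$. Since $F(r/2)\le4F(r)$,
\[
F(\tau r)\le c\tau F(r)+c\tau^{-2}M^{3\lambda}(1+F(r))^\gamma .
\]
Fix an absolute $\tau$ with $c\tau\le\frac12\tau^{1/2}$. Young's inequality gives $F(\tau r)\le\tau^{1/2}F(r)+L_0$ with $L_0=L_0(p,q,M)$, and hence $F(\tau^k)\le\tau^{k/2}F(1)+2L_0$. The lemma follows because $F(r)\le\tau^{-2}F(\tau^k)$ for $\tau^{k+1}<r\le\tau^k$. \qed

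\end{document}
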